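\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}

\newcommand{\com}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$}
\numberwithin{equation}{section}

\begin{document}

\title{The Grothendieck theorem for symmetric spaces of measurable
operators, and the best constant in its little version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Haagerup's noncommutative Grothendieck inequality holds with
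constant $4/3$ for every bounded bilinear form on $E(\M)\times F(\N)$, where
$E,F$ are 2-convex r.i. spaces and $\M,\N$ are semifinite von Neumann
algebras. If one factor is a C*-algebra, it holds with the best possible
constant 1. We also find the best constant in the little Grothendieck theorem
of Lust-Piquard and Xu, and extend that theorem to maps into spaces of cotype
2. This solves two of their problems. As applications we obtain the sharp
Gaussian Khintchine inequality for 2-concave symmetric spaces and a
Grothendieck inequality which requires no convexity.
\end{abstract}

\section{Introduction}

Grothendieck's theorem says that a bounded bilinear form on a product of two
spaces of continuous functions is bounded for a suitable pair of $L_2$-norms.
Its noncommutative version is due to Pisier \cite{P78} and Haagerup \cite{H}.
For a bounded bilinear form $u$ on a product of two C*-algebras there are
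states $f_1,f_2,g_1,g_2$ such that, for all $x$ and $y$,
\begin{equation}\label{GT}
|u(x,y)|\le K\|u\|\,\big[f_1(x^*x)+f_2(xx^*)\big]^{1/2}
\big[g_1(y^*y)+g_2(yy^*)\big]^{1/2}.
\end{equation}
Haagerup obtained $K=1$, which is best possible \cite{HI}.

Lust-Piquard and Xu \cite[Theorem 1.1]{LX} extended the little version of
this theorem to every 2-convex symmetric space $E(\M)$ of measurable
operators. They showed that each bounded map $T$ from $E(\M)$ into a Hilbert
space satisfies
\begin{equation}\label{LX}
\|T(x)\|^2\le K_0^2\,\|T\|^2f(x^*x+xx^*)
\end{equation}
for some positive norm one functional $f$. Their proof gives $K_0=2$ in its
main case, and an unspecified universal constant in general. They asked
whether the bilinear theorem holds in this setting, and whether the Hilbert
space can be replaced by a space of cotype 2 \cite[Problems 1.5 and 1.6]{LX}.

Our purpose is to answer both questions, and to do so with constants equal or
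close to those known for C*-algebras. We first fix the notation.

\medskip

All scalars are complex. $\M$ and $\N$ are von Neumann algebras with normal
faithful semifinite traces, and the trace of $\M$ is $\tau$. We write $\mu(x)$
for the singular number function of a measurable operator $x$ (see
\cite{FK}). $E$ and $F$ are r.i. spaces on $(0,\infty)$ in the sense of
\cite{LT}. The space $E(\M)$ consists of those $x$ with $\mu(x)\in E$, and
$\|x\|_E=\|\mu(x)\|_E$. If $E$ is 2-convex with constant 1, its
2-concavification $E_{(2)}$ is again an r.i. space. Every 2-convex r.i. space
can be renormed to have constant 1.

For nonnegative nonincreasing functions, $g\prec f$ means that
$\int_0^tg\le\int_0^tf$ for all $t>0$. If $f$ belongs to an r.i. space and
$g\prec f$, then $g$ belongs to it and $\|g\|\le\|f\|$
\cite[Section 2.a]{LT}. For a finite sequence $x=(x_k)$ put
$$c(x)=\sum_kx_k^*x_k,\qquad r(x)=\sum_kx_kx_k^*,\qquad
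[x]_E=\big(\|c(x)^{1/2}\|_E^2+\|r(x)^{1/2}\|_E^2\big)^{1/2}.$$
In a C*-algebra the same expression, with the operator norm, is denoted by
$[x]_\infty$. Here are the main results.

\begin{thm}\label{big}
Let $E$ and $F$ be $2$-convex with constant $1$.
\begin{enumerate}[\rm i)]
\item Every bounded bilinear form $u$ on $E(\M)\times F(\N)$ satisfies
\eqref{GT} with $K=4/3$, for some positive norm one functionals
$f_1,f_2\in E_{(2)}(\M)^*$ and $g_1,g_2\in F_{(2)}(\N)^*$.
\item If $F(\N)$ is replaced by a C*-algebra $\A$, the same holds with $K=1$
and with states $g_1,g_2$ on $\A$. This constant is best possible.
\end{enumerate}
\end{thm}

\begin{thm}\label{little}
Let $E$ be $2$-convex with constant $1$, and let $T:E(\M)\to Y$ be a bounded
linear map.
\begin{enumerate}[\rm i)]
\item If $Y$ is a Hilbert space, there are positive norm one functionals
$f_1,f_2\in E_{(2)}(\M)^*$ such that
$$\forall\,x\in E(\M)\quad
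\|T(x)\|^2\le\|T\|^2\big(f_1(x^*x)+f_2(xx^*)\big).$$
Hence \eqref{LX} holds with $K_0=\sqrt2$. Both universal constants are best
possible.
\item If $Y$ has cotype $2$, the same inequality holds up to a factor
depending only on the cotype $2$ constant of $Y$.
\end{enumerate}
\end{thm}

Let us compare these statements with earlier work. When $u$ is known to
factor through a Hilbert space, \eqref{GT} follows from \eqref{LX} with some
constant. This covers spaces of finite concavity, by type and cotype, with a
constant depending on the spaces. It also covers unitary ideals, by Pisier's
factorization theorem \cite[Theorem 4.1]{Pf} as used in
\cite[Section 3]{LX}; that theorem needs an approximability assumption. For
general $\M$ we shall see that the existence of \emph{some} universal
constant, as well as Theorem \ref{little} ii), follows quickly from a
decomposition found by Cadilhac \cite{C} in his work on Khintchine
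inequalities (see also \cite{CR}). We have not seen this consequence
recorded. It gives $K=4$.

The constants above require a different tool, which is the heart of the
paper. Let $Z=(Z_1,\dots,Z_n)$ be a Brownian motion in $\com^n$ on a
probability space $\Omega$, normalized by $\E|Z_k(t)|^2=t$, with filtration
$(\F_t)_{0\le t\le1}$. The variables $\gamma_k=Z_k(1)$ are independent
standard complex Gaussians. Let $\Ha\subset L_2(\Omega)$ be the space of
It\^o integrals $\sum_k\int_0^1h_k\,d\overline Z_k$.

\begin{thm}\label{lift}
Let $x_1,\dots,x_n\in L_2(\M)+\M$ and put $\sigma=\mu(c(x))+\mu(r(x))$. There
is a linear map $\La:L_2(\Omega)\to L_2(\M)+\M$ with the following
properties.
\begin{enumerate}[\rm i)]
\item $\mu(\La h)^2\prec\|h\|_1^2\,\sigma$ for every $h$.
\item $\La h=\sum_k\E(h\gamma_k)\,x_k$ for $h\in\Ha$. In particular,
$\La\overline\gamma_k=x_k$.
\item Let $(h_j)$ be a finite orthonormal family of polynomials in $\gamma$
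and $\overline\gamma$, orthogonal to
$\overline\gamma_1,\dots,\overline\gamma_n$. Then $z=(\La h_j)$ satisfies
$\mu(c(z))\prec\frac14\mu(r(x))$ and $\mu(r(z))\prec\frac14\mu(c(x))$.
\end{enumerate}
\end{thm}

No r.i. space appears in this statement. If $E$ is 2-convex with constant 1
and the $x_k$ lie in $E(\M)$, then i) and iii) imply that $\La$ extends to
$L_1(\Omega)$ and that
\begin{equation}\label{liftE}
\|\La:L_1(\Omega)\to E(\M)\|\le[x]_E,\qquad [z]_E\le\tfrac12[x]_E.
\end{equation}
The map $\La$ comes from a martingale whose increments are corrected so that
its singular numbers do not move at first order.

Several of the surrounding ideas are borrowed. Second order perturbation is
the method of \cite{H} and \cite{LX}. Bounded functions with prescribed
Gaussian coefficients were constructed, for the operator norm and by
truncation, by Haagerup and Musat \cite{HM}. Absorbing the nonlinear part into
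the unknown constant goes back to Rietz \cite{R}. The proof of Theorem
\ref{big} ii) follows the classical route from Paley's inequality to
Grothendieck's, and its use of the Schur algorithm is inspired by Fournier
\cite{F}. See \cite{P12} for the history.

Theorem \ref{lift} is proved in Section 2, and the main results in Section 3.
Section 4 contains the applications. One question remains open. The best
universal constant in Theorem \ref{big} i) lies in $[1,4/3]$, and we have not
been able to determine it.

\begin{pb}
Does Theorem \ref{big} {\rm i)} hold with $K=1$?
\end{pb}

\section{Proof of Theorem \ref{lift}}

For $t>0$ let $\mathcal P_t=\{p\in\M:0\le p\le1,\ \tau(p^2)\le t\}$. We use
the standard formulas, valid for $z\ge0$,
\begin{equation}\label{KF}
\int_0^t\mu(z)=\sup_{p\in\mathcal P_t}\tau(pzp)
=\min_{\lambda\ge0}\big\{\lambda t+\tau((z-\lambda)_+)\big\}.
\end{equation}
The minimum is attained at $\lambda=\mu_t(z)$. Thus
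$$\|z\|_{(t)}=\Big(\int_0^t\mu(z)^2\Big)^{1/2}
=\sup_{p\in\mathcal P_t}\|zp\|_2$$
is an equivalent w*-lower semicontinuous norm on
$L_2(\M)+\M=(L_1(\M)\cap L_2(\M))^*$. Likewise, $\int_0^t\mu(c(z))$ and
$\int_0^t\mu(r(z))$ are w*-lower semicontinuous functions of a finite
sequence $z$.

We need two lemmas, in both of which $\tau$ is finite. If $A\in\M$ has polar
decomposition $U|A|$, put $W_s=U|A|^{is}$, where $|A|^{is}$ vanishes on
$\ker A$. Define a conjugate linear contraction on $\M$ by
$$V_A(x)=-\int_{\mathbb R}W_s\,x^*\,W_{-s}\,\frac{ds}{\pi(1+s^2)}.$$
Note that $V_0=0$, and that $V_{\zeta A}=\zeta^2V_A$ if $|\zeta|=1$.

\begin{lem}\label{V}
For a finite sequence $x\subset\M$ and $p\in\mathcal P_t$,
$$\sum_k\|V_A(x_k)p\|_2^2\le\int_0^t\mu(r(x)),\qquad
\sum_k\|pV_A(x_k)\|_2^2\le\int_0^t\mu(c(x)).$$
\end{lem}

\pf We have
$\sum_k\|W_sx_k^*W_{-s}p\|_2^2\le\tau\big(r(x)W_{-s}p^2W_{-s}^*\big)$, and
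$W_{-s}p^2W_{-s}^*$ is a positive contraction of trace at most $t$. The first
inequality follows from \eqref{KF} and convexity. The second is proved in the
same way. \cqd

\begin{lem}\label{taylor}
Let $\Psi$ be a nondecreasing $C^\infty$ function on $\mathbb R$ such that
$\Psi''$ has compact support. For $A,x\in\M$,
$$\tau\Psi\big(|A+x+V_A(x)|^2\big)\le\tau\Psi(|A|^2)+Q_A(x)+C\|x\|^3,$$
where $Q_A$ is a real quadratic form satisfying $|Q_A(x)|\le C\|x\|^2$ and
\begin{equation}\label{levi}
\int_0^{2\pi}Q_A(e^{i\theta}x)\frac{d\theta}{2\pi}
\le\tau\big(\Psi'(A^*A)\,x^*x\big)+\tau\big(\Psi'(AA^*)\,xx^*\big).
\end{equation}
The constant $C$ does not depend on $A$ or $x$, and it stays bounded when
$\Psi$ is translated by a bounded amount.
\end{lem}

\pf Put $\Theta(s)=\Psi(s^2)$. Then
$$2\,\tau\Psi(|A|^2)=(\tau\otimes{\rm Tr})\,\Theta
\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.$$
The function $\Theta$ is a quadratic polynomial plus a smooth function of
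compact support. By Fourier inversion and Duhamel's formula, the second and
third derivatives of $A\mapsto\tau\Psi(|A|^2)$ are therefore bounded on $\M$,
uniformly under bounded translations of $\Psi$. Let $Q_A(x)$ be the second
order Taylor term at $A$ in the direction $D=x+V_A(x)$. We must show that the
first order term vanishes and that \eqref{levi} holds.

As $\M$ is finite, $A=Ua$ with $U$ unitary and $a\ge0$. Since
$V_A(x)=UV_a(U^*x)$, we may assume $A=a$. Let $L$ and $R$ be the left and
right multiplications by $a$ on $L_2(\M)$. For $\alpha,\beta\ge0$ set
$$\psi(\alpha)=\Psi'(\alpha^2),\qquad
\kappa(\alpha,\beta)=\frac{\psi(\alpha)-\psi(\beta)}{\alpha^2-\beta^2},\qquad
\omega(\alpha,\beta)=\frac{\min(\alpha,\beta)}{\max(\alpha,\beta)},$$
with $\kappa(\alpha,\alpha)=\Psi''(\alpha^2)$ and $\omega(0,0)=0$. The
Fourier transform of the Cauchy density is $e^{-|t|}$. Hence $V_a(x)=-y^*$,
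where
$$y=\int_{\mathbb R}a^{is}xa^{-is}\frac{ds}{\pi(1+s^2)}=\omega(L,R)x.$$
It follows that
$$|a+D|^2=a^2+(z+z^*)+D^*D,\qquad\hbox{where }z=ax-ya.$$
The integral formula for $y$ gives $\tau(a\psi(a)y)=\tau(a\psi(a)x)$. So the
first order term $\tau(\psi(a)(z+z^*))$ is zero.

By the usual divided difference formula for the second derivative of a trace
function,
$$Q_a(x)=\tau(\psi(a)D^*D)
+\tfrac12\big\langle\kappa(L,R)(z+z^*),\,z+z^*\big\rangle.$$
Both $y$ and $z$ are linear in $x$, and $\kappa$ is symmetric. Thus the left
side of \eqref{levi} equals
$$\tau\big(\psi(a)(x^*x+yy^*)\big)+\langle\kappa(L,R)z,z\rangle
=\langle q(L,R)x,x\rangle,$$
where
$$q(\alpha,\beta)=\psi(\beta)+\omega^2\psi(\alpha)
+(\alpha-\omega\beta)^2\kappa.$$
If $\alpha\le\beta$, then $\alpha=\omega\beta$ and
$q=\psi(\beta)+\omega^2\psi(\alpha)$. If $\alpha>\beta$, then
$(\alpha-\omega\beta)^2\kappa=(1-\omega^2)(\psi(\alpha)-\psi(\beta))$ and
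$q=\psi(\alpha)+\omega^2\psi(\beta)$. In both cases
$q\le\psi(\alpha)+\psi(\beta)$, which is \eqref{levi}. \cqd

\medskip

\noindent{\it Proof of Theorem} \ref{lift}. We first reduce to bounded
operators and a finite trace. Using finite trace subprojections of the
spectral projections $1_{[0,m]}(c(x))$, choose a net of projections
$e_i\to1$ strongly such that
\begin{equation}\label{net}
\tau(e_i)<\infty\quad\hbox{and}\quad x^i_k=e_ix_ke_i\in e_i\M e_i.
\end{equation}
Then $\mu(c(x^i))\le\mu(c(x))$, $\mu(r(x^i))\le\mu(r(x))$, and $x_k^i\to x_k$
in the w*-topology. Suppose that $\La_i$ has the required properties for
$x^i$. By i), the $\La_i$ have a pointwise w*-limit along an ultrafilter
refining the net. By lower semicontinuity, this limit has the required
properties for $x$.

So assume that $\tau(1)<\infty$ and $x_k\in\M$. We may also assume that the
$x_k$ generate $\M$, so that $L_2(\M)$ is separable. Fix an integer $N$ and
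put $t_m=m/N$. Let $\E_m$ be the conditional expectation onto $\F_{t_m}$.
Define
$$X_m=\sum_k\big(Z_k(t_m)-Z_k(t_{m-1})\big)x_k,\qquad A_0=0,\qquad
A_m=A_{m-1}+X_m+V_{A_{m-1}}(X_m).$$
These variables are measurable with values in $L_2(\M)$, because $W_s$ is the
strong limit of $A(\eta+A^*A)^{(is-1)/2}$ as $\eta\downarrow0$. We have
\begin{equation}\label{AN}
A_N=\sum_k\gamma_kx_k+\sum_{m=1}^{N-1}\sum_k
\big(\overline Z_k(t_{m+1})-\overline Z_k(t_m)\big)V_{A_m}(x_k).
\end{equation}
Put $\La_Nh=\E(hA_N)$. By \eqref{AN}, $\E\|A_N\|_2^2$ is bounded in $N$. We
define $\La h$ as the weak limit of $\La_Nh$ in $L_2(\M)$ along a fixed free
ultrafilter, and check the three properties.

\medskip

\noindent{\bf Step 1:} {\it Property} i). Fix $t,\delta>0$. Put
$\lambda=\sigma(t)$ and $J=\int_0^\infty(\sigma-\lambda)_+$, so that
$\lambda t+J=\int_0^t\sigma$. Choose a smooth convex $\Psi$ with $\Psi=0$ on
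$(-\infty,0]$ and $\Psi'=1$ on $[\delta,\infty)$. Let
$$\Psi_m(s)=\Psi(s-\lambda t_m),\qquad G_m=\tau\Psi_m(|A_m|^2),\qquad
\theta_m=\tau\Psi_m'(|A_{m-1}|^2).$$
Then $G_0=0$. By convexity,
$\tau\Psi_m(|A_{m-1}|^2)\le G_{m-1}-\lambda\theta_m/N$. Lemma \ref{taylor},
applied to $\Psi_m$, now gives
$$G_m\le G_{m-1}-\frac{\lambda\theta_m}N+Q_m+C\|X_m\|^3,\qquad
\hbox{where }Q_m=Q_{A_{m-1}}(X_m).$$
The variable $X_m$ is independent of $\F_{t_{m-1}}$, and its law is invariant
under multiplication by $e^{i\theta}$. The operators
$\Psi_m'(|A_{m-1}|^2)$ and $\Psi_m'(|A_{m-1}^*|^2)$ are positive contractions
of trace $\theta_m$. So \eqref{levi} and \eqref{KF} yield
$$\E_{m-1}Q_m\le\frac1N\int_0^{\theta_m}\sigma
\le\frac{\lambda\theta_m+J}N.$$
Summing over $m$, we obtain $G_N\le J+\eta_N$, where
$$\eta_N=\Big|\sum_m(Q_m-\E_{m-1}Q_m)\Big|+C\sum_m\|X_m\|^3.$$
The first sum consists of $N$ martingale differences of $L_2$-norm $O(1/N)$,
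and $\E\|X_m\|^3=O(N^{-3/2})$. Hence $\E\eta_N=O(N^{-1/2})$.

Since $s_+\le\Psi(s)+\delta$, formula \eqref{KF} gives
$$\|A_N\|_{(t)}^2\le\lambda t+G_N+\delta\tau(1)
\le\int_0^t\sigma+\delta\tau(1)+\eta_N.$$
Therefore
$$\|\La_Nh\|_{(t)}\le\|h\|_1\Big(\int_0^t\sigma+\delta\tau(1)\Big)^{1/2}
+\|h\|_2(\E\eta_N)^{1/2}.$$
Letting $N\to\infty$ and then $\delta\to0$ proves i).

\medskip

\noindent{\bf Step 2:} {\it Property} ii). The second term of \eqref{AN} is
an It\^o integral with respect to $\overline Z$. The product of two such
integrals has mean zero. So ii) holds for every $\La_N$, and hence for $\La$.

\medskip

\noindent{\bf Step 3:} {\it Property} iii). Let $P_d$ be the orthogonal
projection onto the span of the complex Hermite polynomials of degree $d$ in
$\gamma$ and degree $d+1$ in $\overline\gamma$. Put $P=\sum_{d\ge1}P_d$.
Replacing $Z$ by $\zeta Z$, where $|\zeta|=1$, multiplies each $A_m$ by
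$\zeta$. So $\La_Nh=\La_NPh$ for every polynomial $h$ orthogonal to the
$\overline\gamma_k$. For such $h$, Gaussian integration by parts in
\eqref{AN} gives
\begin{equation}\label{ibp}
\La_Nh=\frac1N\sum_{m=1}^{N-1}\sum_k
\E\big[\phi_{mk}(h)\,t_m^{1/2}\,V_{A_m}(x_k)\big],\qquad
\phi_{mk}(h)=t_m^{-1/2}\,\E_m(\partial_kPh),
\end{equation}
where $\partial_k=\partial/\partial\gamma_k$.

We have $\sum_k\|\partial_kP_dh\|_2^2=d\,\|P_dh\|_2^2$. Moreover,
$\partial_kP_dh$ is a combination of Hermite polynomials of total degree
$2d$. Thus $\E_m$ keeps it in the Wiener chaos of order $2d$ and multiplies
its squared norm by $t_m^{2d}$. By the orthogonality of the chaoses,
$$\frac1N\sum_{m,k}\|\phi_{mk}(h)\|_2^2
=\sum_{d\ge1}\|P_dh\|_2^2\;\frac dN\sum_{m=1}^{N-1}t_m^{2d-1}
\le\frac12\|h\|_2^2.$$
Let $p\in\mathcal P_t$. By \eqref{ibp}, the map $h\mapsto(\La_Nh)p$ is the
composition of $\phi$, which has norm at most $1/\sqrt2$, with the
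Hilbert--Schmidt operator whose kernel is $t_m^{1/2}V_{A_m}(x_k)p$. Using
Lemma \ref{V} we get
$$\sum_j\|(\La_Nh_j)p\|_2^2
\le\frac1{2N}\sum_{m=1}^{N-1}t_m\,\E\sum_k\|V_{A_m}(x_k)p\|_2^2
\le\frac14\int_0^t\mu(r(x)).$$
This bound passes to $\La$. Taking the supremum over $p$ gives
$\mu(c(z))\prec\frac14\mu(r(x))$. Multiplying by $p$ on the left instead gives
the other relation. \cqd

\section{Proof of Theorems \ref{big} and \ref{little}}

Two more lemmas are needed. The first transfers a finite sequence from
$E(\M)$ to a C*-algebra. Let $(v_k)$ be free Haar unitaries in a tracial
probability space, and write $\widehat x=\sum_kx_k\otimes v_k$.

\begin{lem}\label{transfer}
Let $E$ be any r.i. space and $x$ a finite sequence in $E(\M)$. There exist a
C*-algebra $\A$, a sequence $w\subset\A$ with $c(w)\le1$ and $r(w)\le1$, and a
linear map $\Phi:\A\to E(\M)$ such that $\Phi(w_k)=x_k$ and
$$\|\Phi\|\le\min\big\{\sqrt2\,[x]_E,\ 4\|\widehat x\|_E\big\}.$$
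\end{lem}

\pf Suppose first that $\tau$ is finite and $x\subset\M$. Cadilhac's theorem
\cite{C} provides $a,b\in\M_+$ and $w\subset\M$ such that
$$x_k=aw_k+w_kb,\qquad s(a)\le r(w)\le1,\qquad s(b)\le c(w)\le1,$$
where $s(\cdot)$ denotes the support projection. We estimate $a$ and $b$ as
in \cite{C,CR}. We have
$$0\le a\le a+\sum_kw_kbw_k^*=\sum_kx_kw_k^*,$$
so $\mu(a)\le\mu(r(x))^{1/2}$. The last sum is also the conditional
expectation of $\widehat x\,\widehat w^*$ onto $\M$, and
$\|\widehat w\|\le2$ by \cite[Proposition 1.1]{HP}. So
$\mu(a)\prec2\mu(\widehat x)$. Similarly, $\mu(b)\le\mu(c(x))^{1/2}$ and
$\mu(b)\prec2\mu(\widehat x)$. Put $\Phi(y)=ay+yb$. For $\|y\|\le1$ we obtain
\begin{equation}\label{orbit}
\mu(\Phi y)\prec\mu(r(x))^{1/2}+\mu(c(x))^{1/2}
\quad\hbox{and}\quad\mu(\Phi y)\prec4\mu(\widehat x).
\end{equation}

In general, apply this to the sequences $x^i$ of \eqref{net}. We get $w^i$
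and $\Phi_i$ satisfying \eqref{orbit}, with the original $x$ on the right
sides. Equip $L_1(\M)+\M$ with the weak topology defined by $L_1(\M)\cap\M$.
Then $x_k^i\to x_k$. For a nonzero nonincreasing $f\ge0$ in $L_1+L_\infty$,
the set $\{z:\mu(z)\prec f\}$ is compact in this topology. Indeed, by K\"othe
duality \cite{DDP} it is the dual unit ball of $L_1(\M)\cap\M$ for the order
continuous norm $y\mapsto\int_0^\infty f\mu(y)$.

Now let $\A$ be the $\ell_\infty$-sum of the algebras $e_i\M e_i$. Put
$w_k=(w_k^i)_i$, and define $\Phi((y_i)_i)=\lim\Phi_i(y_i)$ along an
ultrafilter refining the net. Then $\Phi(w_k)=x_k$ and \eqref{orbit} holds,
which gives the norm estimate. \cqd

\begin{lem}\label{schur}
Let $y_1,\dots,y_n$ belong to a C*-algebra $\A$, with $[y]_\infty=1$, and let
$\eta>0$. There is $B:\Omega\to\A$, a uniform limit of elements of
$(\Ha\cap L_\infty)\otimes\A$, such that $\|B\|\le1$ and
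$\|\E(\gamma_kB)-y_k\|<\eta$ for all $k$.
\end{lem}

\pf We compute in the unitization of $\A$. For $\delta\in\A$ with
$\|\delta\|<1$, the M\"obius transformation
\begin{equation}\label{mob}
M_\delta(b)=\delta+(1-\delta\delta^*)^{1/2}
\sum_{j\ge0}b(-\delta^*b)^j\,(1-\delta^*\delta)^{1/2}
\end{equation}
maps the unit ball of $\A$ into itself \cite{Har}.

Let $\e>0$ be small. Put $s_m=1-(1-\e^2)^m$ and
$\ell_m=s_m-s_{m-1}=\e^2(1-\e^2)^{m-1}$, and let
$\Delta_m=Z(s_m)-Z(s_{m-1})$. Consider the process
$$\ell_m^{-1/2}\big(\overline Z(t)-\overline Z(s_{m-1})\big),\qquad
s_{m-1}\le t\le s_m,$$
stopped when its Euclidean norm reaches $\e^{-1/2}$. Let $\xi_m\in\com^n$ be
its final value. The $\xi_m$ are independent and identically distributed, with
fourth moments bounded uniformly in $\e$. Moreover,
$$\E(\xi_{mk}\overline\xi_{ml})=\theta\,1_{k=l},\qquad
\E(\xi_{mk}\Delta_{ml})=\theta\ell_m^{1/2}\,1_{k=l},$$
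where $\theta$ is the mean of the rescaled stopping time. By Doob's
inequality, $\theta=1-O(\e^2)$.

Put $\delta_m=\e\sum_k\xi_{mk}y_k$, so that $\|\delta_m\|\le\e^{1/2}$.
Introduce the contractions
$$\alpha=1-\frac{\e^2}2\big(\|r(y)\|-r(y)\big),\qquad
\beta=1-\frac{\e^2}2\big(\|c(y)\|-c(y)\big).$$
Define $b_{N+1}=0$ and $b_m=M_{\delta_m}(\alpha b_{m+1}\beta)$ for
$m=N,\dots,1$. Let $B=b_1$. Then $\|B\|\le1$.

Let $\Ha_m$ be the space of bounded elements of $\Ha$ whose integrands vanish
before time $s_{m-1}$. It contains the $\xi_{mk}$. By It\^o's formula it is
an algebra, and it is a module over $L_\infty(\F_{s_{m-1}})$. By \eqref{mob}
and downward induction, $b_m$ lies in the uniform closure of
$\Ha_m\otimes\A$.

It remains to compute $\E(\gamma_kB)$. Multiplying the increments of
$\overline Z$ after time $s_m$ by a unimodular $\zeta$ multiplies $b_{m+1}$ by
$\zeta$. It therefore multiplies the $j$-th term of the series for $b_m$ by
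$\zeta^{j+1}$. So only $\delta_m$ contributes to $\E(\Delta_{mk}b_m)$, and
only the term $j=0$ contributes to $\E(\Delta_{lk}b_m)$ when $l>m$. By
independence,
$$\E(\Delta_{mk}b_m)=\e\theta\ell_m^{1/2}y_k,\qquad
\E(\Delta_{lk}b_m)=\Gamma\big(\E(\Delta_{lk}b_{m+1})\big)\quad(l>m),$$
where
$\Gamma(b)=\E\big[(1-\delta_1\delta_1^*)^{1/2}\alpha b\beta
(1-\delta_1^*\delta_1)^{1/2}\big]$. Expanding the square roots and using
$\|r(y)\|+\|c(y)\|=1$, we find $\Gamma=(1-\e^2/2)\,{\rm id}+O(\e^4)$ in
operator norm. Finally,
$$\E(\gamma_kB)=\theta\e^2\sum_{m=0}^{N-1}
\big((1-\e^2)^{1/2}\Gamma\big)^m(y_k).$$
As $N\to\infty$ this tends to $y_k+O(\e^2)$. \cqd

\medskip

\noindent{\it Proof of Theorem} \ref{big}. Let $S$ be the least constant such
that
\begin{equation}\label{S}
\Big|\sum_ku(x_k,y_k)\Big|\le S\,[x]_E\,[y]_F
\end{equation}
for all finite sequences, with $[y]_\infty$ in place of $[y]_F$ in case ii).
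By the standard Hahn--Banach argument (see the appendix of \cite{P12}),
\eqref{GT} is equivalent to $S\le K\|u\|$.

i) Apply Lemma \ref{transfer} to $x$ and to $y$, and apply Haagerup's theorem
to the form $u(\Phi\,\cdot\,,\Phi'\,\cdot\,)$. This gives $S\le4\|u\|$. In
particular, $S$ is finite.

Let $[x]_E=[y]_F=1$. Let $\La$ be given by Theorem \ref{lift} for $x$. Let
$\La'$ be given by the same theorem for $y$ and the Brownian motion
$\overline Z$, so that $\La'\gamma_k=y_k$. Let $\nu$ be the law of $\gamma$.
Take an orthonormal basis $(h_j)$ of $L_2(\nu)$ which consists of complex
Hermite polynomials, of total degrees $d_j$, and contains the
$\overline\gamma_k$. For $0<\rho<1$, the series
$\sum_j\rho^{d_j}h_j\otimes\overline h_j$ converges absolutely in the
projective tensor product
$L_1(\nu)\widehat\otimes L_1(\nu)=L_1(\nu\otimes\nu)$. Its sum is Mehler's
kernel, which is a probability density. Hence \eqref{liftE} gives
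$$\Big|\sum_j\rho^{d_j}\,u(\La h_j,\La'\overline h_j)\Big|\le\|u\|.$$
The terms with $h_j=\overline\gamma_k$ add up to $\rho\sum_ku(x_k,y_k)$. By
\eqref{S} and the second part of \eqref{liftE}, any finite sum of the other
terms has modulus at most $S/4$. Thus $\rho S\le\|u\|+S/4$. Letting
$\rho\to1$, we obtain $S\le\frac43\|u\|$.

ii) Let $[x]_E=[y]_\infty=1$. By \eqref{liftE}, the formula
$h\otimes b\mapsto u(\La h,b)$ defines a functional of norm at most $\|u\|$
on $L_1(\Omega;\A)$. By Theorem \ref{lift} ii), its value at
$B\in(\Ha\cap L_\infty)\otimes\A$ is $\sum_ku(x_k,\E(\gamma_kB))$. This
identity passes to uniform limits. Taking $B$ from Lemma \ref{schur} and
letting $\eta\to0$, we get $S\le\|u\|$. Optimality is shown at the end of the
next proof. \cqd

\medskip

\noindent{\it Proof of Theorem} \ref{little}. By Hahn--Banach again, it
suffices to bound $\sum_k\|T(x_k)\|^2$ by the appropriate multiple of
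$[x]_E^2$.

i) The map $T\La:L_1(\Omega)\to Y$ is represented by a $Y$-valued function
$\varphi$ bounded by $\|T\|\,[x]_E$. Since
$T(x_k)=\E(\overline\gamma_k\varphi)$, Bessel's inequality gives
$\sum_k\|T(x_k)\|^2\le\|T\|^2[x]_E^2$. For \eqref{LX}, take $f$ to be the
normalization of $f_1+f_2$.

ii) By Pisier's theorem \cite{P86}, every bounded map $T'$ from a C*-algebra
into $Y$ satisfies $\sum_k\|T'(w_k)\|^2\le C^2\|T'\|^2[w]_\infty^2$, where $C$
depends only on the cotype 2 constant of $Y$. Take $T'=T\Phi$, with $\Phi$
and $w$ from Lemma \ref{transfer}. This gives
$\sum_k\|T(x_k)\|^2\le4C^2\|T\|^2[x]_E^2$.

For optimality we use the example of Haagerup and Itoh \cite{HI}, placed in
an off-diagonal corner. This placement also takes care of the version with one
functional (compare \cite[Question 1.1]{KPP}). Let $n=2m+1$ and
$\M=B(\wedge^m\com^n\oplus\wedge^{m+1}\com^n)$, and let $E=L_\infty$. Let
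$a_k\in\M$ be exterior multiplication by the $k$-th basis vector on the first
summand, and zero on the second. Then $c(a)$ and $r(a)$ are $m+1$ times the
projections onto the two summands. Thus
$$[a]_\infty^2=2m+2,\qquad\|c(a)+r(a)\|=m+1.$$
For each unit vector $\xi\in\com^n$, the operator $\sum_k\xi_ka_k$ is a
partial isometry of rank $d=\binom{2m}m$. Hence
$T(z)=(d^{-1}{\rm Tr}(a_k^*z))_k$ is a contraction from $\M$ into $\ell_2^n$,
and $\sum_k\|T(a_k)\|^2=2m+1$. Letting $m\to\infty$ shows that the constants
$1$ and $\sqrt2$ cannot be lowered. The form
$u(x,y)=\langle T(x),T(y^*)\rangle$ shows in the same way that $K\ge1$ in
Theorem \ref{big}. \cqd

\section{Applications to Khintchine and Krivine inequalities}

Our first application is the sharp Gaussian form of the lower Khintchine
inequality of \cite[Theorem 1.3]{LX}.

\begin{cor}
Let $E$ be $2$-concave with constant $1$. For every finite sequence
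$x\subset E(\M)$,
$$\inf_{x=a+b}\big(\|c(a)^{1/2}\|_E^2+\|r(b)^{1/2}\|_E^2\big)^{1/2}
\le\E\Big\|\sum_k\gamma_kx_k\Big\|_E.$$
Consequently,
$$\inf_{x=a+b}\big(\|c(a)^{1/2}\|_E+\|r(b)^{1/2}\|_E\big)
\le\sqrt2\;\E\Big\|\sum_k\gamma_kx_k\Big\|_E.$$
\end{cor}

For the trace class, the second inequality is due to Haagerup and Musat
\cite{HM}, who also showed that $\sqrt2$ is best possible there.

\medskip

\pf The space $E$ is order continuous, so $E(\M)^*=E'(\M)$. The K\"othe dual
$E'$ is 2-convex with constant 1. By the duality of column and row spaces,
the first infimum is the supremum of $|\sum_k\tau(y_kx_k)|$ over
$[y]_{E'}\le1$. Let $\La$ be associated with such a sequence $y$. By
\eqref{liftE}, $h\otimes z\mapsto\tau((\La h)z)$ defines a contractive
functional on $L_1(\Omega;E(\M))$. Its value at
$\sum_k\overline\gamma_k\otimes x_k$ is $\sum_k\tau(y_kx_k)$. Since
$\overline\gamma$ and $\gamma$ have the same law, the result follows. \cqd

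\medskip

For Banach lattices, Krivine's form of Grothendieck's inequality
\cite[Theorem 1.f.14]{LT} needs no convexity. If $\M$ is commutative,
$\|\widehat x\|_E$ is equivalent to $\|(\sum_k|x_k|^2)^{1/2}\|_E$. So the next
statement is the analogue of Krivine's inequality for all noncommutative
symmetric spaces.

\begin{cor}
Let $E$ and $F$ be arbitrary r.i. spaces, and let $u$ be a bounded bilinear
form on $E(\M)\times F(\N)$. Then, for all finite sequences,
$$\Big|\sum_ku(x_k,y_k)\Big|\le32\,\|u\|\,
\Big\|\sum_kx_k\otimes v_k\Big\|_E\,\Big\|\sum_ky_k\otimes v_k\Big\|_F.$$
\end{cor}

\pf Let $(\Phi,w)$ and $(\Phi',w')$ be given by Lemma \ref{transfer} for $x$
and $y$. By Haagerup's theorem, the left side is at most
$\|u\|\,\|\Phi\|\,\|\Phi'\|\,[w]_\infty[w']_\infty
\le32\,\|u\|\,\|\widehat x\|_E\|\widehat y\|_F$. \cqd

\begin{thebibliography}{99}

\bibitem{C} L. Cadilhac, Noncommutative Khintchine inequalities in
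interpolation spaces of $L_p$-spaces, {\it Adv. Math.} 352 (2019), 265--296.

\bibitem{CR} L. Cadilhac and \'E. Ricard, Sums of free variables in fully
symmetric spaces, arXiv:1911.06180.

\bibitem{DDP} P. G. Dodds, T. K. Dodds and B. de Pagter, Noncommutative
K\"othe duality, {\it Trans. Amer. Math. Soc.} 339 (1993), 717--750.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of
$\tau$-measurable operators, {\it Pacific J. Math.} 123 (1986), 269--300.

\bibitem{F} J. J. F. Fournier, On a theorem of Paley and the Littlewood
conjecture, {\it Ark. Mat.} 17 (1979), 199--216.

\bibitem{H} U. Haagerup, The Grothendieck inequality for bilinear forms on
C*-algebras, {\it Adv. Math.} 56 (1985), 93--116.

\bibitem{HI} U. Haagerup and T. Itoh, Grothendieck type norms for bilinear
forms on C*-algebras, {\it J. Operator Theory} 34 (1995), 263--283.

\bibitem{HM} U. Haagerup and M. Musat, On the best constants in
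noncommutative Khintchine-type inequalities, {\it J. Funct. Anal.} 250
(2007), 588--624.

\bibitem{HP} U. Haagerup and G. Pisier, Bounded linear operators between
C*-algebras, {\it Duke Math. J.} 71 (1993), 889--925.

\bibitem{Har} L. A. Harris, Bounded symmetric homogeneous domains in infinite
dimensional spaces, Lecture Notes in Math. 364, Springer, 1974, 13--40.

\bibitem{KPP} O. F. K. Kalenda, A. M. Peralta and H. Pfitzner, On optimality
of constants in the Little Grothendieck Theorem, arXiv:2002.12273.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces
II}, Springer, 1979.

\bibitem{LX} F. Lust-Piquard and Q. Xu, The little Grothendieck theorem and
Khintchine inequalities for symmetric spaces of measurable operators,
{\it J. Funct. Anal.} 244 (2007), 488--503.

\bibitem{P78} G. Pisier, Grothendieck's theorem for noncommutative
C*-algebras, with an appendix on Grothendieck's constants,
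{\it J. Funct. Anal.} 29 (1978), 397--415.

\bibitem{Pf} G. Pisier, {\it Factorization of Linear Operators and Geometry
of Banach Spaces}, CBMS 60, Amer. Math. Soc., 1986.

\bibitem{P86} G. Pisier, Factorization of operators through $L_{p\infty}$ or
$L_{p1}$ and non-commutative generalizations, {\it Math. Ann.} 276 (1986),
105--136.

\bibitem{P12} G. Pisier, Grothendieck's theorem, past and present,
{\it Bull. Amer. Math. Soc.} 49 (2012), 237--323.

\bibitem{R} R. E. Rietz, A proof of the Grothendieck inequality,
{\it Israel J. Math.} 19 (1974), 271--276.

\end{thebibliography}

\end{document}
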